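\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}

\title{Distinct subset sums in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it Abstract: A finite abelian group $G$ with invariant factors
$n_1,\dots,n_r$ contains
$\log_2|G|-O(1+\sum_i(\log n_i)^3/n_i)$ elements with distinct subset sums.
For almost all integers $N$, we determine the plus-minus weighted Davenport
constant of every abelian group of order $N$. We also show that the linear
Shannon capacity of a cycle of prime length $p$ is $p/2-O(\log^2p)$.}%
\footnote{Math. class.: 11B75, 11B30, 94A24. Keywords: Dissociated set,
weighted Davenport constant, Shannon capacity.}

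\section{Introduction and main results}

Throughout, $\log$ is the logarithm in base $2$, the group $\Z_m$ is cyclic of
order $m$, and implied constants are absolute unless they carry a subscript.
Elements $g_1,\dots,g_d$ of a finite abelian group $G$ are {\it dissociated}
if their $2^d$ subset sums are distinct. We write $\delta(G)$ for the largest
possible $d$. The number $D_\pm(G)=\delta(G)+1$ is the {\it plus-minus weighted
Davenport constant}: the least length which forces a sequence in $G$ to have a
non-empty subsequence whose terms, taken with suitable signs, add up to zero.

For $G=\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$, powers of two in each factor and a
count of subset sums give the {\it standard bounds}
\begin{equation}\label{standard}
\sum_{i=1}^r\lfloor\log n_i\rfloor\ \leq\ \delta(G)\ \leq\
\lfloor\log|G|\rfloor ,
\end{equation}
see \cite{AGS} and \cite{MOS}. The two sides can differ by $r-1$, and the
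problem is to locate $\delta(G)$ between them. Our main result says that
$\delta(G)$ is close to the upper bound unless $G$ has many small factors.

\begin{thm}\label{main}
Every finite abelian group $G$ with invariant factors $n_1,\dots,n_r$
satisfies
$$\delta(G)\geq\log|G|-O\left(1+\sum_{i=1}^r\frac{\log^3n_i}{n_i}\right).$$
\end{thm}

Consider the limit $c_n=\lim_{r\to\infty}\delta(\Z_n^r)/r$. For an odd prime
$p$, it determines the {\it linear Shannon capacity} of the cycle $C_p$,
studied by Guruswami and Riazanov \cite{GR}. This is the supremum
$\Theta_{\rm lin}(C_p)$ of $|V|^{1/d}$ over all $d\geq1$ and all linear
subspaces $V\subset\F_p^d$ which are independent sets in the $d$-th strong
power of $C_p$.

\begin{thm}\label{capacity}
(i) For all $n\geq2$ we have $c_n\geq\log n-O((\log^3n)/n)$.

\ \ (ii) For all odd primes $p$ we have
$$\frac p2-O(\log^2p)\ \leq\ \Theta_{\rm lin}(C_p)\ \leq\ \frac p2\ .$$
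\end{thm}

\begin{rem}
(i) Theorem \ref{main} gives $D_\pm(G)=\log|G|+O(1)$, uniformly in the rank,
for all groups with pairwise distinct invariant factors. For
$\Z_3\oplus\Z_9\oplus\dots\oplus\Z_{3^r}$, the two sides of (\ref{standard})
differ by $(1/2+o(1))r$.

\ \ (ii) Marchan, Ordaz and Schmid \cite{MOS} optimize the lower bound in
(\ref{standard}) over all decompositions of $G$ into cyclic groups, and treat
various special groups by other means. To my knowledge theirs is the best
previous general bound. For $p$-groups the decomposition is unique. Their bound
then yields $c_p\geq\lfloor\log p\rfloor$, and hence a value for
$\Theta_{\rm lin}(C_p)$ which falls short of $p/2$ by an amount of order
$p/\log p$ whenever the fractional part of $\log p$ stays away from $0$.

\ \ (iii) For the ordinary Shannon capacity, Bohman \cite{Bo} proved
$\Theta(C_p)=p/2-o(1)$. Buys, Polak and Zuiddam \cite{BPZ} obtained this limit
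from lattice packings in a torus. In general, neither construction produces
subspaces of $\F_p^d$.
\end{rem}

When the rank is small, we get the exact value except for orders lying just
above a power of two.

\begin{thm}\label{smallrank}
Let $G$ be an abelian group of order $N$ and rank $r\geq2$, and put
$$\theta=\sqrt{\frac{r\log N}{N^{1/r}}}\ .$$
Then $\delta(G)\geq d$ for every integer $d$ such that $2^d\leq(1-3\theta)N$.
\end{thm}

\begin{cor}\label{exact}
(i) For fixed $r$, all but finitely many abelian groups of rank $r$ satisfy
$\lfloor\log|G|\rfloor\leq D_\pm(G)\leq\lfloor\log|G|\rfloor+1$.

\ \ (ii) For all $N$ in a set of natural density $1$, every abelian group $G$
of order $N$ satisfies $D_\pm(G)=\lfloor\log N\rfloor+1$.

\ \ (iii) For fixed $r$, we have $D_\pm(\Z_n^r)=\lfloor r\log n\rfloor+1$ for
all $n\leq x$ with $O_r(\sqrt{x\log x})$ exceptions.

\ \ (iv) For $r=2$ there are infinitely many exceptions in (iii).
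\end{cor}

\begin{rem}
The proofs replace a group by one of smaller rank through rescaling and
rounding. This device is known for lattices. Paz and Schnorr \cite{PS}
approximate arbitrary lattices by integral lattices with cyclic quotient, and
Bacher \cite[Proposition 2.2]{Ba} approximates them by orthogonal complements
of integral vectors. Here the errors are absorbed by a block of powers of two,
and the main task is to keep their total cost small over many roundings.
\end{rem}

The remaining sections are arranged as follows.

Section \ref{secdef} fixes notation and recalls two upper bounds.

Section \ref{sectriples} proves the rounding lemma and introduces admissible
triples. It states our main technical result, Theorem \ref{absorb}, and deduces
Theorems \ref{main} and \ref{capacity} from it.

Section \ref{seceasy} proves Theorem \ref{smallrank}, which needs only the
rounding lemma.

Sections \ref{secabsorb} and \ref{secexact} prove Theorem \ref{absorb} and
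Corollary \ref{exact}.

Section \ref{secfinal} lists what remains open.

\section{Definitions}\label{secdef}

A finite abelian group is a direct sum of cyclic groups of orders at least $2$
which form a chain under divisibility. These orders are its {\it invariant
factors}, and their number is its {\it rank}. Two distinct invariant factors
differ by a factor of at least $2$.

The elements $g_1,\dots,g_d$ are dissociated if and only if
$\sum\epsilon_ig_i=0$ with $\epsilon_i\in\{-1,0,1\}$ implies that all
$\epsilon_i$ vanish. We have $\delta(\Z_m)=\lfloor\log m\rfloor$ and
$\delta(G\oplus H)\geq\delta(G)+\delta(H)$. By Fekete's lemma, the limit $c_n$
exists and equals $\sup_r\delta(\Z_n^r)/r$. The {\it loss}
$${\cal L}(G)=\log|G|-\delta(G)\geq0$$
satisfies
\begin{equation}\label{subadd}
{\cal L}(\Z_m)<1,\qquad {\cal L}(G\oplus H)\leq{\cal L}(G)+{\cal L}(H).
\end{equation}
We often use the inequality $\log(1+x)\leq2x$ for $x\geq0$.

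The following bounds are translations of classical bounds for independent sets
in powers of odd cycles. The second is that of Lov\'asz \cite{Lo}.

\begin{prop}\label{upper}
Let $n\geq3$ be odd, $r\geq1$ and $d=\delta(\Z_n^r)$. Then
$$2^d\leq n^{r-1}(n-1)\qquad\hbox{and}\qquad
\left(1+\frac1{\cos(\pi/n)}\right)^d\leq n^r.$$
\end{prop}

\noindent{\bf Proof} Let $g_1,\dots,g_d$ be dissociated. Their subset sums
split into pairs $\{x,x+g_1\}$. A coset of the subgroup generated by $g_1$ has
odd cardinality at most $n$, so it contains an element which is not a subset
sum. This gives the first bound.

Put $\rho=1/\cos(\pi/n)$. Expanding the product and summing over all characters
$\chi$ of $\Z_n^r$ gives
$$\sum_\chi\prod_{i=1}^d\bigl(1+\rho\,\hbox{Re}\,\chi(g_i)\bigr)=n^r.$$
Every factor is non-negative, and the trivial character contributes
$(1+\rho)^d$.\hfill$\Box$

\section{Admissible triples}\label{sectriples}

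All our constructions rest on the following rounding lemma.

\begin{lem}\label{round}
Let $H$ be a finite abelian group, and let $K,m,n\geq1$ and $d,s\geq0$ be
integers such that
$$\delta(\Z_{Kn}\oplus H)\geq d\qquad\hbox{and}\qquad m\geq K(2^s+d/2).$$
Then $\delta(\Z_m\oplus\Z_n\oplus H)\geq d+s$.
\end{lem}

\noindent{\bf Proof} Take dissociated elements $(x_i,h_i)$, $1\leq i\leq d$, of
$\Z_{Kn}\oplus H$, with each $x_i$ represented by an integer. Let $y_i$ be an
integer nearest to $mx_i/(Kn)$. We claim that the elements
$$(y_i,x_i,h_i)\quad(1\leq i\leq d),\qquad(2^j,0,0)\quad(0\leq j<s)$$
of $\Z_m\oplus\Z_n\oplus H$ are dissociated.

Consider a relation with coefficients $\epsilon_i,\eta_j\in\{-1,0,1\}$, and put
$F=\sum\eta_j2^j$. The last two components give $\sum\epsilon_ih_i=0$ and
$\sum\epsilon_ix_i=nu$ for an integer $u$. Therefore
$\sum\epsilon_iy_i=mu/K+e$ with $|e|\leq d/2$. The first component gives
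$mu/K+e+F=mw$ for an integer $w$, so that
$$\frac mK\,|u-Kw|=|e+F|\leq\frac d2+2^s-1<\frac mK\ .$$
Hence $u=Kw$, and $\sum\epsilon_ix_i$ is divisible by $Kn$. Since the
$(x_i,h_i)$ are dissociated, all $\epsilon_i$ vanish. Now $m$ divides $F$ and
$|F|<2^s\leq m$. Thus $F=0$ and all $\eta_j$ vanish.\hfill$\Box$

\medskip
Let $M\geq1$ be real, $H$ a finite abelian group and $d\geq0$ an integer. The
triple $(M,H,d)$ is {\it admissible} if $\delta(\Z_m\oplus H)\geq d$ for every
integer $m\geq M$. We call $M$ its {\it threshold} and
$$\Delta=\log M+\log|H|-d$$
its {\it defect}. Taking $m=\lceil M\rceil$ in the definition shows
\begin{equation}\label{dbound}
d\leq\log M+\log|H|+1.
\end{equation}

\begin{lem}\label{step}
Let $(M,H,d)$ be admissible with defect $\Delta$. Let $n\geq1$ and $s\geq0$ be
integers, and put
$$Y=2^s,\qquad M'=\lceil M/n\rceil\,(Y+d/2).$$
Then $(M',H\oplus\Z_n,d+s)$ is admissible, with defect at most
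$$\Delta+\log\left(1+\frac nM\right)+\log\left(1+\frac d{2Y}\right).$$
\end{lem}

\noindent{\bf Proof} Apply Lemma \ref{round} with $K=\lceil M/n\rceil$, which
satisfies $Kn\geq M$. The bound on the defect follows from
$M'n\leq(M+n)(Y+d/2)$.\hfill$\Box$

\medskip
An admissible triple is {\it $n$-standard} if $n^2\leq M\leq n^5$. An example
for $n\geq2$ is the {\it seed} $(2^a,\{0\},a)$, where $n^2\leq2^a<2n^2$. Its
defect is $0$. We put
$$u(n)=\lceil4\log n\rceil+1\leq6\log n.$$

The first part of the next result adds many factors to a standard triple at
small cost. The second part removes the auxiliary cyclic group.

\begin{thm}\label{absorb}
There is an absolute constant $n_0$ with the following property. Let
$n\geq n_0$ and $L=\log n$. Let $(M,H,d)$ be an $n$-standard triple with defect
$\Delta$, and let $r\geq0$ be an integer such that
$$B=\log|H|+(r+13)L\leq n/4.$$

\ \ (i) There is an $n$-standard triple $(M',H\oplus\Z_n^r,d')$ with defect at
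most
$$\Delta+\frac{200\,BL\log(r+1)}n\ .$$

\ \ (ii) If $r=u(n)$, then
${\cal L}(H\oplus\Z_n^r)\leq\Delta+7+80BL/n$.
\end{thm}

We postpone the proof to Section \ref{secabsorb}. Below, $n_0$ is enlarged
whenever an inequality requires $n$ to be large.

\subsection{Proof of Theorems \ref{main} and \ref{capacity}}

{\bf Proof of Theorem \ref{main}} Write $G=\bigoplus_j\Z_{\nu_j}^{r_j}$ with
$\nu_{j+1}\geq2\nu_j$, and put $L_j=\log\nu_j$. We have to show that
\begin{equation}\label{goal}
{\cal L}(G)=O\Bigl(1+\sum_jr_jL_j^3/\nu_j\Bigr).
\end{equation}

{\it Two reductions.} A factor $\Z_n$ with $2\leq n<n_0$ has loss less than
$1$, which is $O((\log^3n)/n)$. By (\ref{subadd}) we may split off all such
factors and assume $\nu_1\geq n_0$.

Next let $n\geq n_0$, $L=\log n$ and $R=\lfloor n/(10L)\rfloor\geq u(n)$. Add
$R-u(n)$ factors $\Z_n$ to a seed by Theorem \ref{absorb}(i), and then apply
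Theorem \ref{absorb}(ii). This is allowed since $(R+13)L\leq n/4$, and it gives
$${\cal L}(\Z_n^R)=O(L^2)=O(RL^3/n).$$
After splitting off such blocks, we may assume that $r_jL_j\leq\nu_j/10$ for
all $j$.

Let $k$ be the largest index with $r_k\geq u(\nu_k)$, and let $k=0$ if there is
none. Write $G=G'\oplus G''$, where $G'$ consists of the factors with
$j\leq k$. It suffices to bound the losses of $G'$ and $G''$.

\smallskip
{\it The group $G'$.} Suppose $k\geq1$. For $j\leq k$ we have
$$B_j:=\sum_{i\leq j}r_iL_i+13L_j\leq\nu_j/5+13L_j\leq\nu_j/4.$$
Start with the seed for $\nu_1$. For $j=1,\dots,k-1$, add $r_j$ factors
$\Z_{\nu_j}$ by Theorem \ref{absorb}(i). For $j=k$, add $r_k-u(\nu_k)$ factors
in the same way and finish with Theorem \ref{absorb}(ii).

Before a stage $j\geq2$, the current triple is $\nu_{j-1}$-standard and has to
be made $\nu_j$-standard. Nothing is needed if $M\geq\nu_j^2$. Otherwise apply
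Lemma \ref{step} with $n=1$ and $\nu_j^2\leq Y<2\nu_j^2$. Since $d\leq B_j$ by
(\ref{dbound}), the new threshold lies between $\nu_j^2$ and
$3\nu_j^4\leq\nu_j^5$, and the defect grows by $O(1/\nu_{j-1})$. These
increments add up to $O(1)$.

As $\log(r_j+1)\leq L_j$, we obtain
$${\cal L}(G')=O\Bigl(1+\sum_{j\leq k}B_jL_j^2/\nu_j\Bigr).$$
The geometric growth of the $\nu_j$ gives
$\sum_{j\geq i}L_j^2/\nu_j=O(L_i^2/\nu_i)$ and $\sum_jL_j^3/\nu_j=O(1)$.
Inserting the definition of $B_j$ and exchanging the sums bounds
${\cal L}(G')$ by the right side of (\ref{goal}).

\smallskip
{\it The group $G''$.} We show that ${\cal L}(G'')=O(1)$. Assume that $G''$ is
non-trivial, and list the orders of its factors as $a_1\geq\dots\geq a_q$. A
value $\nu$ occurs at most $6\log\nu$ times in this list, and at most $\log\nu$
distinct values are less than or equal to $\nu$. Hence
\begin{equation}\label{tail}
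\sum_{i\geq j}\log a_i\leq6\log^3a_j.
\end{equation}
We define integers $m_j\geq a_j$, starting from $m_1=a_1$, and put
$$G_j=\Z_{m_j}\oplus\Z_{a_{j+1}}\oplus\dots\oplus\Z_{a_q}.$$
Given $m_j$ with $j<q$, let $n=a_{j+1}$. Choose a power of two $Y$ with
$\sqrt n\leq m_j/Y<2\sqrt n$, and set
$$K=\left\lfloor\frac{m_j}{Y+4\log^3n}\right\rfloor,\qquad m_{j+1}=Kn.$$
Since $m_j\geq n$, we have $Y>\sqrt n/2$ and
$$\frac{KY}{m_j}\geq\frac Y{Y+4\log^3n}-\frac Y{m_j}
\geq1-\frac{9\log^3n}{\sqrt n}\geq\frac12\ .$$
In particular $K\geq1$, so that $m_{j+1}\geq a_{j+1}$. From $K<2\sqrt n$ and
(\ref{tail}) we get $\delta(G_{j+1})\leq8\log^3n$. Lemma \ref{round} therefore
yields $\delta(G_j)\geq\delta(G_{j+1})+\log Y$, that is,
$${\cal L}(G_j)\leq{\cal L}(G_{j+1})+\log\frac{m_j}{KY}
={\cal L}(G_{j+1})+O\left(\frac{\log^3n}{\sqrt n}\right).$$
The group $G_q$ is cyclic and $G_1=G''$. Thus
${\cal L}(G'')\leq1+O(\sum_jL_j^4/\sqrt{\nu_j})=O(1)$.\hfill$\Box$

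\medskip
\noindent{\bf Proof of Theorem \ref{capacity}} For (i), apply Theorem
\ref{main} to $\Z_n^r$, divide by $r$ and let $r$ tend to infinity.

A subspace $V\subset\F_p^d$ is independent in the $d$-th strong power of $C_p$
if and only if $V\cap\{-1,0,1\}^d=\{0\}$. If $V$ is the kernel of an
$r\times d$ matrix, this says that the columns are dissociated in $\Z_p^r$.
Such a kernel has at least $p^{d-r}$ elements, and every subspace of
codimension $r$ is such a kernel. It follows that
$$\Theta_{\rm lin}(C_p)=p^{1-1/c_p}=\frac p2\;2^{-(\log p-c_p)/c_p}.$$
By (i) and (\ref{standard}), the number $(\log p-c_p)/c_p$ is non-negative and
is $O((\log^2p)/p)$. This proves (ii).\hfill$\Box$

\section{A single chain of roundings for groups of small rank}\label{seceasy}

For small rank it is enough to merge the cyclic factors one at a time, using
the same power of two at each step.

\medskip
\noindent{\bf Proof of Theorem \ref{smallrank}} We may assume $\theta<1/3$.
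Order the invariant factors as $n_1\geq\dots\geq n_r$, and put $\ell=\log N$
and $Q=N^{1/r}$. Then $r\ell=\theta^2Q$ and $\theta Q\geq1$. Choose $s\geq0$
such that $Y=2^s$ satisfies $\theta Q/2<Y\leq\theta Q$, and set
$\lambda=Y+\ell/2$. Since $r\geq2$,
$$\frac\lambda Q\leq\theta+\frac{\theta^2}4\leq\frac{13}{12}\,\theta
<\frac{13}{36}\ .$$

Put $K_0=P_0=1$, and for $1\leq j<r$ define
$$K_j=\lfloor K_{j-1}n_j/\lambda\rfloor,\qquad
P_j=n_1\cdots n_j/\lambda^j.$$
The ordering of the factors gives $P_j\geq(Q/\lambda)^j$. Moreover
$K_j/P_j\geq K_{j-1}/P_{j-1}-1/P_j$. Therefore
$$\frac{K_j}{P_j}\geq1-\sum_{i\geq1}\left(\frac\lambda Q\right)^i
\geq1-\frac{36}{23}\cdot\frac{13}{12}\,\theta\geq1-2\theta>0,$$
and all $K_j$ are positive integers.

For $1\leq j\leq r$, let
$$G_j=\Z_{K_{j-1}n_j}\oplus\Z_{n_{j+1}}\oplus\dots\oplus\Z_{n_r}.$$
Then $G_1=G$. The orders of these groups do not increase, so
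$\delta(G_j)\leq\ell$. Lemma \ref{round} with $m=K_{j-1}n_j$, $K=K_j$ and
$n=n_{j+1}$ gives $\delta(G_j)\geq\delta(G_{j+1})+s$. Since $G_r$ is cyclic,
$$\delta(G)\geq\left\lfloor\log\bigl(K_{r-1}n_rY^{r-1}\bigr)\right\rfloor.$$
Finally, $(Y/\lambda)^{r-1}\geq1-r\ell/(2Y)\geq1-\theta$, whence
$$K_{r-1}n_rY^{r-1}\geq(1-2\theta)\,N\,(Y/\lambda)^{r-1}\geq(1-3\theta)N.$$
This proves the theorem.\hfill$\Box$

\section{Proof of Theorem \ref{absorb}}\label{secabsorb}

Adding a factor $\Z_n$ by Lemma \ref{step}, with $Y$ of order $n$, costs about
$d/n$, because each of the $d$ elements already constructed is rounded. In a
single chain the total cost is thus quadratic in $r$. We arrange the factors in
a balanced binary tree instead, so that each element is rounded only
$O(\log n\log(r+1))$ times.

Fix the power of two $Y_0$ with $n/16<Y_0\leq n/8$. Every triple used below has
threshold at most $n^{12}$ and a group of order at most $|H|n^r$. By
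(\ref{dbound}), its third entry is at most $B\leq n/4$. We begin by describing
two operations on such triples.

\medskip
{\it Regulated steps.} Let an admissible triple have threshold
$T\in[n^2,n^{12}]$. A regulated step adds one factor $\Z_n$ by Lemma
\ref{step}, with $Y=Y_0$ if $T\geq16n^2$ and with $Y=16Y_0$ otherwise. In the
first case, the new threshold $T'$ satisfies
$$n^2\leq T/16\leq T'\leq(T+n)/4\leq T/2.$$
In the second case, $T\leq T'\leq16n\cdot3n$. In both cases
\begin{equation}\label{regulated}
n^2\leq T'\leq\max(T/2,\,48n^2),
\end{equation}
and the defect grows by at most
$$\log(1+1/n)+\log(1+8B/n)\leq18B/n.$$
In particular, regulated steps preserve $n$-standard triples.

\medskip
{\it Joins.} Let $(M_i,H_i,d_i)$, $i=1,2$, be $n$-standard triples with defects
$\Delta_i$ and with $|H_1||H_2|\leq|H|n^r$. Put
$K_1=\lceil M_1\rceil\leq n^5$, and let $\omega$ be the number of distinct
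primes dividing $K_1$. By inclusion and exclusion, any $n$ consecutive integers
contain at least $n2^{-\omega}-2^\omega$ integers prime to $K_1$. The divisor
bound gives $2^\omega=O(K_1^{1/20})=O(n^{1/4})$, so this number is positive for
$n\geq n_0$. We can therefore choose $K_2$ prime to $K_1$ with
$M_2\leq K_2\leq M_2+n$.

By the Chinese remainder theorem and admissibility,
$$\delta(\Z_{K_1K_2}\oplus H_1\oplus H_2)\geq
\delta(\Z_{K_1}\oplus H_1)+\delta(\Z_{K_2}\oplus H_2)\geq d_1+d_2.$$
Since $K_1K_2\leq n^{11}$, this also shows $d_1+d_2\leq B$. Apply Lemma
\ref{round} with $K=K_1K_2$, with $2^s=Y_0$ and with a trivial middle factor.
It shows that the triple
$$\Bigl(K_1K_2\bigl(Y_0+(d_1+d_2)/2\bigr),\ H_1\oplus H_2,\
d_1+d_2+\log Y_0\Bigr)$$
is admissible. We call it the join. Its threshold lies in $[n^2,n^{12}]$, and
its defect is at most
$$\Delta_1+\Delta_2+2\log(1+1/n)+\log(1+8B/n)
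\leq\Delta_1+\Delta_2+20B/n.$$

\medskip
\noindent{\bf Proof of (i)} We use induction on $r$. The case $r=0$ is trivial.
Put $t=\lceil7L\rceil$, so that $t\geq13$ and $t+1\leq9L$.

If $1\leq r\leq t$, perform $r$ regulated steps. The result is $n$-standard,
and the defect grows by at most $18tB/n\leq200BL/n$, as required.

If $r>t$, write $r-t=r_1+r_2$ with $r_1,r_2\geq0$ and $|r_1-r_2|\leq1$. Then
$\log(r_i+1)\leq\log(r+1)-1$. The numbers
$$B_1=\log|H|+(r_1+13)L,\qquad B_2=(r_2+13)L$$
satisfy $B_1+B_2=B+(13-t)L\leq B$. By induction we can add $r_1$ factors to the
given triple and $r_2$ factors to a seed. This gives two $n$-standard triples
whose defects add up to at most
$$\Delta+\frac{200\,BL\,(\log(r+1)-1)}n\ .$$
Join them and perform $t$ regulated steps. The group is now $H\oplus\Z_n^r$.
Since $2^{-t}n^{12}\leq n^5$, the triple is $n$-standard by (\ref{regulated}).
These $t+1$ operations increase the defect by at most
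$20(t+1)B/n\leq200BL/n$, which completes the induction.\hfill$\Box$

\medskip
\noindent{\bf Proof of (ii)} Put $v=r-1=\lceil4L\rceil\leq5L$ and
$T_j=2^{v-j}n$ for $0\leq j\leq v$. The initial threshold $M_0=M$ satisfies
$M_0\leq n^5\leq T_0\leq2n^5$.

We apply Lemma \ref{step} $v$ times, adding one factor $\Z_n$ each time. At
step $j$ we take the largest power of two $Y$ for which the new threshold $M_j$
is at most $T_j$. The choice $Y_0$ gives a threshold at most
$(T_{j-1}+n)/4\leq T_j$, so $Y$ exists and $Y\geq Y_0$. Doubling $Y$ at most
doubles the new threshold. By maximality,
$$T_j/2<M_j\leq T_j\qquad(1\leq j\leq v).$$
It follows that $\sum_{j=0}^{v-1}n/M_j\leq1/n+2\leq3$. The last triple
$(M_v,H\oplus\Z_n^v,d_v)$ thus has defect
$$\Delta_v\leq\Delta+6+16vB/n\leq\Delta+6+80BL/n.$$
Since $M_v\leq n$, we may take $m=n$ in the definition of admissibility. Since
$M_v>n/2$, this gives
$$\delta(H\oplus\Z_n^{v+1})\geq d_v=\log M_v+\log|H|+vL-\Delta_v
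\geq\log|H|+rL-1-\Delta_v,$$
which is the assertion.\hfill$\Box$

\section{Proof of Corollary \ref{exact}}\label{secexact}

For cyclic groups the two bounds in (\ref{standard}) agree, so we only consider
groups of rank at least $2$.

(i) For fixed $r$, the number $\theta$ of Theorem \ref{smallrank} tends to $0$
as $N$ grows. As soon as $\theta\leq1/6$, we may take
$d=\lfloor\log N\rfloor-1$.

(ii) Fix an integer $R\geq2$ and $0<\epsilon\leq1/6$. If an abelian group of
order $N$ has rank greater than $R$, then $N$ is divisible by $p^{R+1}$ for
some prime $p$. Such integers have upper density at most $\zeta(R+1)-1$. For
all other sufficiently large $N$, every abelian group of order $N$ has
$\theta\leq\epsilon$. An exception must then satisfy
$$2^d\leq N<\frac{2^d}{1-3\epsilon}$$
for some $d$. The number of such $N\leq x$ is at most
$$\sum_{2^d\leq x}(6\epsilon\,2^d+1)\leq12\epsilon x+\log x+1.$$
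The exceptions thus have upper density at most $\zeta(R+1)-1+12\epsilon$, which
can be made arbitrarily small.

(iii) For $G=\Z_n^r$ we have $\theta=r\sqrt{(\log n)/n}$. A large exceptional
$n$ therefore lies at distance $O_r(\sqrt{t\log t})$ from a number
$t=2^{d/r}\leq n$. These numbers $t$ form a geometric progression, and summing
over those up to $x$ gives the claim.

(iv) Since $\sqrt2$ is irrational, its binary expansion contains the block $01$
infinitely often. Hence for infinitely many $k$, the number $t=2^k\sqrt2$ has
even integer part and fractional part greater than $1/2$. The integer
$n=\lceil t\rceil$ is then odd, and
$$n(n-1)<(n-1/2)^2<2^{2k+1}<n^2.$$
Proposition \ref{upper} gives
$\delta(\Z_n^2)\leq2k<\lfloor2\log n\rfloor$.\hfill$\Box$

\section{Final remarks}\label{secfinal}

The sum in Theorem \ref{main} cannot be omitted. For odd $n\geq3$, Proposition
\ref{upper} and Theorem \ref{capacity} give
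$$c\,\frac{\log n}{n^2}\ \leq\ \log n-c_n\ \leq\ C\,\frac{\log^3n}n$$
with absolute constants $c,C>0$. I do not know the true order of magnitude.

Theorem \ref{capacity}(ii) falls short of a linear version of Bohman's theorem.
That version is equivalent to $\log p-c_p=o((\log p)/p)$. It does not seem
accessible through Lemma \ref{round}, where rounding the elements contributed
by a single factor $\Z_p$ already costs about $(\log p)/p$.

Our results are asymptotic. They give nothing new for $\Z_n^r$ with a small
fixed $n$ such as $7$. For groups of bounded rank whose order lies just above a
power of two, they leave two possible values of $D_\pm(G)$.

\begin{thebibliography}{9}

\bibitem{AGS} S.~D. Adhikari, D.~J. Grynkiewicz and Z.-W. Sun,
{\it On weighted zero-sum sequences}, Adv. in Appl. Math. 48 (2012).

\bibitem{Ba} R. Bacher, {\it A new inequality for the Hermite constants},
arXiv preprint (2006).

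\bibitem{Bo} T. Bohman, {\it A limit theorem for the Shannon capacities of odd
cycles I, II}, Proc. Amer. Math. Soc. 131 (2003) and 133 (2005).

\bibitem{BPZ} P. Buys, S. Polak and J. Zuiddam, {\it A group-theoretic approach
to Shannon capacity of graphs and a limit theorem from lattice packings},
arXiv preprint (2025).

\bibitem{GR} V. Guruswami and A. Riazanov, {\it Linear Shannon capacity of
Cayley graphs}, Proc. IEEE Int. Symp. Inform. Theory (2021).

\bibitem{Lo} L. Lov\'asz, {\it On the Shannon capacity of a graph},
IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{MOS} L.~E. Marchan, O. Ordaz and W.~A. Schmid, {\it Remarks on the
plus-minus weighted Davenport constant}, Int. J. Number Theory 10 (2014).

\bibitem{PS} A. Paz and C.~P. Schnorr, {\it Approximating integer lattices by
lattices with cyclic factor groups}, ICALP 1987, Lecture Notes in Comput. Sci.
267, Springer.

\end{thebibliography}

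\end{document}
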